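\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\def\ep{\varepsilon} \def\R{\mathbb R} \def\Z{\mathbb Z}
\def\Pr{\mathbf P} \def\E{\mathbf E} \def\dist{\operatorname{dist}}

\begin{document}
\title{A KAM theorem with the sharp exponent\\ for typical round-off errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Blank, Kr\"uger and Pustyl'nikov asserted that round-off errors cannot carry a trajectory of an integrable twist map across an annulus or to infinity. We show that this fails for some maps and discretizations, and we prove a sharp quantitative form of it for typical discretizations. These are rounding to the nearest point of a Poisson set, and rounding to the square lattice with a frozen random dither. At spacing $\ep$, with overwhelming probability, all trajectories keep their radius for all time to within $\ep^{2/3-o(1)}$. The exponent $2/3$ is optimal, and it also holds at the KAM curves of nonintegrable maps. For a pure rotation by any angle, almost surely every trajectory of either discretization is eventually periodic.

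\section{Introduction}

A computer replaces a map of the plane by a map of a discrete set, and displaces each iterate by about the spacing $\ep$ of this set. Near an invariant curve nothing damps these displacements, and the obvious estimate controls a trajectory for only $o(1/\ep)$ steps. KAM theory \cite{Mos} gives control for all time, but it needs a perturbation that is small together with several derivatives.

Rigorous all-time results are known mainly for special invertible lattice maps. Akiyama and Peth\H o \cite{AP} found infinitely many periodic orbits of a discretized rotation. Reeve-Black and Vivaldi \cite{RV} proved the survival of a positive fraction of invariant polygons near the quarter turn. Alwani and Vivaldi \cite{AV} found both periodicity and escape for maps derived from a piecewise affine twist map. The conjecture that a rotation followed by rounding to the nearest point of $\Z^2$ has only eventually periodic trajectories is, to our knowledge, open (see \cite{BKP,Ba}).

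\begin{definition}
In polar coordinates $\phi\in\R/\Z$, $r>0$, let
\begin{equation}\label{twist}
F(\phi,r)=(\phi+\Phi(r),r).
\end{equation}
This is a {\em twist map} of the annulus $0<\hat r_-\le r\le\hat r_+$ if $\Phi\in C^2$ and $\Phi'\ne0$ there. The {\em discretization} of a map $F$ on a locally finite set $X$ sends $x\in X$ to the point of $X$ nearest to $F(x)$.
\end{definition}

Our starting point is Theorem 1.1 of \cite{BKP}, which makes two assertions for $\Phi\in C^6$.
\begin{itemize}
\item[(I)] If $\hat r_-<r_-<r_+<\hat r_+$ and the discretization is fine enough, trajectories starting in $r_-<r<r_+$ never leave $\hat r_-<r<\hat r_+$.
\item[(II)] If $|\Phi'(r)|>{\rm const}/r$ in the whole plane, all trajectories are eventually periodic, whatever the spacing.
\end{itemize}
Discretizations are defined there for general point sets, and the argument is given for the square lattice. It applies Moser's theorem to smoothed rounding operators of the form $\ep D(x/\ep)$. Their derivatives of order $l$ have size $\ep^{1-l}$, so that theorem does not apply. In fact (I) fails for general point sets, and (II) fails for the square lattice (Theorem~\ref{t:det}). We therefore ask what happens for a typical discretization.

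\begin{definition}
In the {\em Poisson model}, $X_\ep$ is a Poisson process of intensity $\ep^{-2}$, and $F_\ep$ is the discretization of $F$ on $X_\ep$.

In the {\em lattice model}, $X_\ep=\ep\Z^2$, and $F_\ep(x)$ is the lattice point nearest to $F(x)+\ep\beta_x$. The dither vectors $\beta_x$ are independent and are drawn once. Their coordinates are independent, and each is the sum of two uniform variables on $[-\frac12,\frac12]$ and a centered Gaussian variable of any fixed positive variance, all independent.
\end{definition}

In a bounded region the Poisson set is, with high probability, an $O(\ep\sqrt{\log(1/\ep)})$-discretization in the sense of \cite{BKP}. In both models one iterates a single fixed map, $x_{n+1}=F_\ep(x_n)$. We say that an event has {\em overwhelming probability} if it fails with probability $O(\ep^\kappa)$ for every $\kappa$.

Let $F$ be a $C^\infty$ diffeomorphism preserving area and orientation. A {\em KAM curve} of $F$ is a smooth simple closed invariant curve with nonzero twist (see Lemma~\ref{l:nf}), on which $F$ is smoothly conjugate to a Diophantine rotation. We write $\|\cdot\|$ for the distance to $\Z$. Our main result is the following.

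\begin{theorem}\label{t:main}
In both models, for every $\gamma>0$, the following holds as $\ep\to0$.
\begin{itemize}
\item[\rm(a)] Let $F$ be a twist map and $\hat r_-<r_-<r_+<\hat r_+$. With overwhelming probability, every trajectory with $r_-\le|x_0|\le r_+$ satisfies
\[ \sup_{n\ge0}\big||x_n|-|x_0|\big|\le\ep^{2/3-\gamma}. \]
\item[\rm(b)] Let $F$ be a $C^\infty$ diffeomorphism preserving area and orientation, and let $\Omega$ be a compact invariant domain bounded by finitely many KAM curves. With overwhelming probability, every trajectory starting in $\Omega$ stays forever within $\ep^{2/3-\gamma}$ of $\Omega$.
\item[\rm(c)] Let $\Gamma$ be an invariant circle in {\rm(a)} or a KAM curve, whose rotation number satisfies $\inf_{k\ge1}k^2\|k\omega\|>0$. Let $x_0$ be the point of $X_\ep$ nearest to a given point of $\Gamma$. With probability tending to one,
\[ \ep^{2/3+\gamma}\le\sup_n\dist(x_n,\Gamma)\le\ep^{2/3-\gamma},\qquad
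\ep^{-2/3+\gamma}\le\#\{x_n:n\ge0\}\le\ep^{-2/3-\gamma}. \]
\end{itemize}
\end{theorem}

Part (c) applies to almost every circle. So for typical discretizations (I) holds with the optimal exponent, with two derivatives in place of six, and it extends to nonintegrable maps. The next theorem corresponds to (II) and to the rotation conjecture.

\begin{theorem}\label{t:plane}
Fix any $\ep>0$. Almost surely every trajectory of the discretized map \eqref{twist} of the plane is eventually periodic, in each of the following cases:
\begin{itemize}
\item[\rm(a)] the lattice model, with an arbitrary function $\Phi$;
\item[\rm(b)] the Poisson model, with $\Phi\in C^2$, $0<c\le r|\Phi'(r)|\le C$ and $r^2|\Phi''(r)|\le C$ for large $r$;
\item[\rm(c)] the Poisson model, with an arbitrary constant $\Phi$.
\end{itemize}
\end{theorem}

These theorems do not decide (I), or the rotation conjecture, for the square lattice without dither.

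The reason for confinement is that a trajectory closes up before it can diffuse far. Put $N=1/\ep$. In $t$ steps it explores an annulus containing about $N\sqrt t$ points, so a birthday count predicts a repetition when $t^2\approx N\sqrt t$, that is, $t\approx N^{2/3}$. Such counts are a familiar heuristic for discretized chaotic maps \cite{GOY,Lan}. Diffusion caused by round-off was studied in \cite{Viv}, and circle rotations discretized on a random sample in \cite{AAM}. Two things have to be proved here. Section 2 shows that the twist spreads the errors down to the scale of the spacing. Section 3 controls the dependence which arises when a trajectory passes near its own past without closing up.

\section{Twist maps with independent perturbations}

\begin{lemma}\label{l:nf}
Near an invariant circle of a twist map, or near a KAM curve $\Gamma$, there are smooth coordinates $\theta\in\R/\Z$ and $I$, with $\Gamma=\{I=0\}$, such that
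\begin{gather}
\theta\circ F=\theta+\omega+sI+O(I^2),\qquad I\circ F=I+O(|I|^3),\label{nf}\\
|\nabla I|^2(\theta,0)=a_0+\chi(\theta+\omega)-\chi(\theta).\label{cob}
\end{gather}
Here $s=1$, $a_0>0$, $\chi$ is smooth, and $\nabla$ is the Euclidean gradient.
\end{lemma}

\begin{proof}
For the circle $r=r_0$ take $\theta=\phi$, $I=\Phi'(r_0)(r-r_0)$ and $\chi=0$.

For a KAM curve we make the first step of Birkhoff's normalization. Choose coordinates in which $F(\theta,0)=(\theta+\omega,0)$ and the area element is $d\theta\,dI$. Then
\[ F(\theta,I)=\big(\theta+\omega+f(\theta)I+O(I^2),\ I+g(\theta)I^2+O(|I|^3)\big), \]
and preservation of area gives $2g=-f'$. The twist is by definition $\bar f=\int f\,d\theta$. Since $\omega$ is Diophantine, Fourier series give smooth solutions of
\[ f_1(\theta+\omega)-f_1(\theta)=\bar f-f(\theta),\qquad g_1(\theta+\omega)-g_1(\theta)=-g(\theta). \]
The coordinates $\theta+f_1I$ and $\bar f\,(I+g_1I^2)$ satisfy \eqref{nf}. Equation \eqref{cob} is solved in the same way.
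\end{proof}

A pure rotation satisfies \eqref{nf} with $s=0$. We allow this value for use in Section 4.

From now on we magnify the plane by $N=1/\ep$, which is always assumed large. We use the coordinates $v=N\theta\in\R/N\Z$ and $u=NI$. They are uniformly bi-Lipschitz, with second derivatives $O(1/N)$. Put
\[ S(h)=\{|u|\le h\},\quad A(v,u)=(v+N\omega+su,u),\quad \ell=\log^2N,\quad L=\lceil N^{2/3}\rceil. \]
By \eqref{nf}, in $S(3N^{2/5})$ we have
\begin{equation}\label{approx}
|Fx-Ax|\le1,\qquad |u(Fx)-u(x)|\le CN^{-4/5}.
\end{equation}
The constants $c,C>0$ do not depend on $N$. For circles they depend only on bounds for the radius, $|\Phi'|^{\pm1}$ and $|\Phi''|$, and on the model. A quantity is {\em negligible} if it is $O(N^{-\kappa})$ for every $\kappa$.

The {\em free chain} $x_{n+1}=Fx_n+\xi_n$ is obtained by drawing the discretization afresh at every step. Let $\nu$ be Lebesgue measure in the Poisson model and counting measure on $\Z^2$ in the lattice model. Given the past,
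\begin{itemize}
\item $\xi_n$ has mean zero and a constant covariance matrix $\sigma^2{\rm Id}$;
\item the $\nu$-density of $x_{n+1}$ at $z$ lies between $ce^{-C|z-Fx_n|^2}$ and $Ce^{-c|z-Fx_n|^2}$.
\end{itemize}
Indeed, in the Poisson model $\xi_n$ has density $e^{-\pi|\xi|^2}$. In the lattice model the density bounds come from the Gaussian term, and the moments come from a classical property of triangular dither \cite{LWV}. Namely, if $|t|\le\frac12$, then $t$ plus the two uniform variables is rounded to $-1,0,1$ with probabilities $\frac12(\frac12-t)^2$, $\frac34-t^2$, $\frac12(\frac12+t)^2$. This law has mean $t$ and variance $\frac14$.

We kill the free chain when $|\xi_n|>\log N$ or when it leaves $S(2N^{2/5})$. Let $u_n=u(x_n)$. By \eqref{approx}, the numbers $v(x_n)-nN\omega$ have lifts $V_n\in\R$ such that
\begin{equation}\label{steps}
\begin{aligned}
V_{n+1}&=V_n+su_n+\zeta_n,& |\zeta_n|&\le C(1+|\xi_n|),\\
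u_{n+1}&=u_n+\eta_n,& \eta_n&=\nabla u(Fx_n)\cdot\xi_n+O(N^{-4/5}).
\end{aligned}
\end{equation}
By Azuma's inequality, outside an event of negligible probability,
\begin{equation}\label{loc}
|u_k-u_0|\le\ell k^{1/2},\qquad |V_k-V_0-sku_0|\le C\ell k^{3/2}
\end{equation}
for all $k\le N^{3/4}$ up to the killing. In particular, a chain started in $S(N^{2/5})$ is killed within this time with negligible probability.

Let $p_k(x,z)$ be the $k$-step transition density of the killed chain. We compare it with the density of Kolmogorov's diffusion, for which local limit theorems in another setting are proved in \cite{KMM}. We use Lindeberg's method with a bootstrap, in the spirit of \cite{Bol}.

\begin{lemma}\label{l:heat}
Let $s=1$. Then $p_k(x,z)\le C\ell k^{-2}$ for $1\le k\le3L$. If $x\in S(N^{2/5})$, $z\in\operatorname{supp}\nu$, $|z-x|\le1$ and $L\le k\le3L$, then $p_k(x,z)\ge cL^{-2}$.
\end{lemma}

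\begin{proof}
Put $a=\sigma^2a_0$ and $\chi_n=\sigma^2\chi(\theta(x_n)+\omega)$, and let $\E_n$ be expectation given the past. By \eqref{cob} and \eqref{steps},
\begin{equation}\label{mom}
\E_n\eta_n=O(N^{-4/5}),\qquad \E_n\eta_n^2=a+\E_n(\chi_{n+1}-\chi_n)+O(N^{-3/5}).
\end{equation}
We make $(V_n,u_n,\chi_n)$ satisfy these relations at all times. To do so, replace a kick longer than $\log N$ by zero, and after the killing step continue with $\zeta_n=0$, constant $\chi_n$, and independent fair signs $\eta_n=\pm\sqrt a$.

{\em Comparison.} Fix $1\le k\le3L$ and a target $(V^*,u^*)$. Put $b_n=u_n-u^*$ and $w_n=V_n+(k-n)u^*-V^*$, so that $w_{n+1}=w_n+b_n+\zeta_n$ and $b_{n+1}=b_n+\eta_n$. Let
\[ G_t(w,b)=\frac1{t^2}\exp\Big(-\frac{b^2}{2at}-\frac{6(w+tb/2)^2}{at^3}\Big),\qquad
H_t(w,b)=\frac1{t^2}\Big(1+\frac{|w|}{t^{3/2}}+\frac{|b|}{t^{1/2}}\Big)^{-3}. \]
Then $\partial_tG=b\,\partial_wG+\frac a2\partial_b^2G$. Moreover $t^2G_t$ is a fixed Schwartz function of $(wt^{-3/2},bt^{-1/2})$, so derivatives in $t,w,b$ gain the factors $t^{-1},t^{-3/2},t^{-1/2}$ respectively. For $t\ge2$ Taylor's formula gives
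\begin{align*}
G_{t-1}(w+b+\zeta,b+\eta)&=G_t+\eta\,\partial_bG_t+\tfrac12(\eta^2-a)\,\partial_b^2G_t+R_1,\\
\partial_b^2G_{t-1}(w+b+\zeta,b+\eta)&=\partial_b^2G_t+R_2.
\end{align*}
The right sides are evaluated at $(w,b)$, and $|R_1|+|R_2|\le C(1+|\eta|+|\zeta|)^Ct^{-3/2}H_t$.

Fix a large number $M$. The constants up to \eqref{lind} do not depend on it. With $t=M+k-n$, define
\[ Y_n=\big(G_t-\tfrac12\chi_n\partial_b^2G_t\big)(w_n,b_n). \]
The term with $\chi_n$ cancels the oscillation of the variance in \eqref{mom}. Since $t\le N^{4/5}$, we get
\begin{equation}\label{incr}
|\E_nY_{n+1}-Y_n|\le Ct^{-3/2}H_t(w_n,b_n).
\end{equation}

{\em Bootstrap.} Let $M^2\mu_n$ be the supremum of $\Pr\{(V_n,u_n)\in Q\}$ over all coordinate rectangles $Q$ of size $M^{3/2}\times M^{1/2}$. Let $\Lambda=\max_{n\le3L}(n+1)^2\mu_n$. For $t\ge M$ the function $H_t$ varies by a bounded factor on such a rectangle, and $\iint H_t\le C$. Hence $\E H_t(w_n,b_n)\le C\min(t^{-2},\mu_n)$. Sum \eqref{incr}, using the first bound for $n\le k/2$ and the second for $n>k/2$. At both ends use $|\partial_b^2G_t|\le Ct^{-1}H_t$. The result is
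\begin{equation}\label{lind}
\big|\E G_M(w_k,b_k)-G_{M+k}(w_0,b_0)\big|\le Ck^{-5/2}+C\Lambda M^{-1/2}k^{-2}.
\end{equation}
Placing the target at the center of $Q$ gives $\Pr\{(V_k,u_k)\in Q\}\le CM^2\,\E G_M(w_k,b_k)$. Therefore $\Lambda\le C+C\Lambda M^{-1/2}$. For all large $M$ this bounds $\Lambda$ independently of $M$ and $N$.

{\em Upper bound.} It follows that $(V_k,u_k)$ lies in a given unit square with probability at most $Ck^{-2}$. As $k^{3/2}\le CN$, by \eqref{loc} only $O(\ell)$ lifts of a point matter. So $x_k$ lies in a given unit disc with probability at most $C\ell k^{-2}$. By \eqref{approx} the same holds for $Fx_k$, and one more step gives the bound on the density.

{\em Lower bound.} Let $L-1\le k<3L$. Take the target that corresponds to $x_k=A^{-1}z$, with the lift for which $|w_0|\le N$. Since $|b_0|\le C$, we have $G_{M+k}(w_0,b_0)\ge c_0k^{-2}$, with $c_0$ independent of $M\le k$. Fix $M$ so large that \eqref{lind} gives $\E G_M(w_k,b_k)\ge c_0k^{-2}/2$. For a large constant $K$, the region $|(w,b)|>K$ contributes at most $c_0k^{-2}/4$, because $\mu_k\le Ck^{-2}$. So with probability at least $ck^{-2}$ the chain is alive and $|Fx_k-z|\le C$. One more step finishes the proof.
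\end{proof}

The next two lemmas locate the first return of the free chain at time about $L$.

\begin{lemma}\label{l:ret}
Let $s=1$ and $x_0\in S(N^{2/5}/2)$. With probability at least $\ell^{-6}$ there are $i<j\le3L$ with $|x_j-x_i|\le\frac12$.
\end{lemma}

\begin{proof}
Let $Z$ count such pairs with $1\le i\le L$ and $2L\le j\le3L$. Conditioning on $x_i$ and using the lower bound of Lemma~\ref{l:heat} gives $\E Z\ge c$.

Take two pairs $(i,j)$, $(i',j')$ with $d=i'-i\ge0$, and put $e=|j'-j|$. Let $q_e(y,z)$ be the probability that the chain started at $y$ is within $\frac12$ of $z$ after $e$ steps. Given the path up to time $i'$, the position at time $\min(j,j')$ has density at most $C\ell L^{-2}$. So both pairs are counted with probability at most $C\ell L^{-2}$ times
\[ \E\int_{|y-x_i|\le1/2}q_e(y,x_{i'})\,d\nu(y)\quad(j\le j'),\qquad
\E\int_{|y-x_{i'}|\le1/2}q_e(y,x_i)\,d\nu(y)\quad(j>j'). \]
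Both expressions are at most $C\ell(1+e)^{-2}$. Averaging over $x_{i'}$ first, given $x_i$, bounds them instead by
\[ C\ell(1+d)^{-2}\quad\text{and}\quad C\ell(1+d)^{-2}\sup_z\int q_e(y,z)\,d\nu(y). \]
By \eqref{loc}, $q_e(\cdot,z)$ is negligible outside a set of measure $C\ell^2(1+e)^2$. The last integral, taken over the strip, is therefore at most $C\ell^3$. Consequently
\[ \E Z^2\le C\ell^5\sum_{0\le d,e\le L}(1+\max(d,e))^{-2}\le C\ell^5\log N. \]
It remains to use $\Pr\{Z>0\}\ge(\E Z)^2/\E Z^2$.
\end{proof}

\begin{lemma}\label{l:noret}
Let $s=1$, $\inf_kk^2\|k\omega\|>0$, $|u_0|\le\ell$ and $n=\lfloor N^{2/3-\gamma}\rfloor$ with $0<\gamma<\frac13$. With probability tending to one, $|u_n|\ge N^{1/3-\gamma}$ and $|x_j-x_i|>\ell$ for all $0\le i<j\le n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:heat} and \eqref{loc}, $u_i$ lies in a given unit interval with probability at most $C\ell^2(1+i)^{-1/2}$. This proves the first claim.

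Given $x_i$, the event $|x_{i+k}-x_i|\le\ell$ has probability at most $C\ell^3k^{-2}$. By \eqref{loc} its probability is negligible unless
\[ |u_i-N(p/k-\omega)|\le C\ell k^{1/2} \]
for some integer $p$. Again by \eqref{loc}, only pairs $(p,k)$ with $|p/k-\omega|\le N^{-2/3}$ matter. For each of them the expected number of such times $i\le n$ is at most $C\ell^3k^{1/2}n^{1/2}$. Up to a negligible term, the second claim thus fails with probability at most $C\ell^6n^{1/2}\sum k^{-3/2}$, the sum being over these pairs with $k\le n$.

Restricting the sum to reduced fractions loses only a constant factor. Their denominators are at least $cN^{2/9}$ by the hypothesis on $\omega$, and at most $1+CQ^2N^{-2/3}$ of them have denominator in $[Q,2Q)$. Summing over dyadic $Q$ gives $\sum k^{-3/2}\le CN^{-1/3}$. The probability of failure is $O(\ell^6N^{-\gamma/2})$.
\end{proof}

\section{Twist maps with frozen perturbations}

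In this section $x_n$ is a trajectory of the discretized map.

\begin{prop}\label{p:trap}
Let $0<\gamma<\frac1{20}$, $\kappa>0$ and $W=N^{1/3+\gamma}$. There is an integer $m$, independent of $N$, with the following property. Suppose that \eqref{nf} holds with $s\in\{0,1\}$, that the conclusion of Lemma~\ref{l:ret} holds, and that
\begin{equation}\label{nonres}
\|k\omega\|\ge N^{-2/3+2\gamma}\qquad(1\le k\le m).
\end{equation}
Then for large $N$, with probability at least $1-N^{-\kappa}$, every trajectory starting in $S(W)$ stays in $S(2W)$ and has at most $N^{2/3+\gamma}$ distinct points.
\end{prop}

In the lattice model the proof is immediate. A trajectory has the law of the free chain up to its first repetition, and two lattice points within distance $\frac12$ coincide. So each block of $3L$ steps starting in $S(2W)$ produces a repetition with conditional probability at least $\ell^{-6}$. Together with \eqref{loc}, this makes the probability of failure negligible for each of the at most $N^2$ initial points.

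We turn to the Poisson model. By the Mecke formula \cite[Ch.~4]{LP}, the expected number of bad initial points is the integral over $x_0\in S(W)$ of the probability that $x_0$ is bad after it is added to the process. It suffices to bound this probability by $N^{-\kappa-2}$.

Let $y_n=Fx_{n-1}$ and $h_n=|x_n-y_n|$. Let $B_n$ be the open disc with center $y_n$ and radius $h_n$, and put $U_n=B_1\cup\dots\cup B_n$. The first $n$ steps reveal exactly that $x_0,\dots,x_n$ belong to the set and that $U_n$ is empty. The remaining points form a Poisson process outside $U_n$. We can therefore generate the trajectory from independent Poisson processes $\Pi_n$, taking for $x_{n+1}$ the point of
\[ \{x_0,\dots,x_n\}\cup(\Pi_n\setminus U_n) \]
nearest to $y_{n+1}$. Write $y_{n+1}+\xi_n$ for the nearest point of all of $\Pi_n$. The $\xi_n$ are the independent Gaussian kicks of the free chain.

The difficulty is that a large old disc can deflect the trajectory while giving it very little chance to close up. We first show that large discs cannot follow each other often. Put $\lambda^2=(\kappa+6)\log N$. Let $\rho_n(z)$ be the largest $h_i$ with $i\le n$ and $|y_i-z|\le\log N$, or zero if there is none. The trajectory is {\em tame} at time $n$ if
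\[ \sum_{k=0}^m\rho_n(A^kz)^2\le\lambda^2\qquad\text{for all }z\in S(3W). \]
It is essential that $\lambda$ does not depend on $m$. By \eqref{nonres},
\begin{equation}\label{apart}
|A^kz-A^{k'}z|\ge N^{1/3}\qquad(z\in S(3W),\ 0\le k<k'\le m).
\end{equation}

\begin{lemma}\label{l:tame}
For fixed $m$ and large $N$, the trajectory is tame at all times with probability at least $1-N^{-\kappa-3}$.
\end{lemma}

\begin{proof}
Let $\Delta(z)$ be the largest radius of a disc free of Poisson points with center within $2\log N$ of $z$, truncated at $\log N$. Covering the possible centers by unit discs gives $\Pr\{\Delta\ge t\}\le C\ell e^{-\pi(t-1)^2}$ for $t\ge1$. Hence $\E e^{\Delta^2}\le C\ell$. By \eqref{apart} the variables $\Delta(A^kz)$, $0\le k\le m$, are independent, and so
\[ \Pr\Big\{\sum_{k=0}^m\Delta(A^kz)^2>\lambda^2\Big\}\le(C\ell)^{m+1}N^{-\kappa-6}. \]
Take the union over a $1$-dense subset of $S(3W)$ with at most $N^2$ points. Outside this event the truncation is inactive, since $\lambda<\log N$. Then $\rho_n(A^kz')\le\Delta(A^kz)$ for every $z'$ within distance $1$ of a point $z$ of this subset.
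\end{proof}

Let $T$ be the first time at which the trajectory repeats a point, leaves $S(2W)$, or is not tame. For $n<T$ we have $h_n\le\lambda$. Call $n<T$ a {\em return} if $|x_n-x_j|\le4\lambda$ for some $j<n$.

Suppose $x_{n+1}\ne y_{n+1}+\xi_n$. Then either $x_{n+1}$ is a repetition, or $y_{n+1}+\xi_n\in B_i\cap B_{n+1}$ for some $i\le n$, in which case $|x_{n+1}-x_i|\le2h_{n+1}+2h_i$. Thus, for $n<T$,
\begin{equation}\label{couple}
x_{n+1}=Fx_n+\xi_n\quad\text{unless $n+1$ is a return or $n+1=T$.}
\end{equation}

\begin{lemma}\label{l:capture}
Let $m=J^J$ with a sufficiently large integer $J$. If $n$ is a return, then $T\le n+m$ with conditional probability at least $N^{-\gamma/4}$.
\end{lemma}

\begin{proof}
We find a stretch of the old trajectory near which all discs are small, and steer the new trajectory onto it. The constants $C$ below do not depend on $J$.

{\em Choice of the stretch.} Let $|x_n-x_j|\le4\lambda$ and $o_k=A^kx_j$. Before time $T$ we have $|x_i-Ax_{i-1}|\le h_i+1\le\lambda+1$. So for $k\le m$ the points $x_{j+k}$ and $x_{n+k}$ lie within $O_J(\lambda)=o(\log N)$ of $o_k$, as long as their indices are less than $T$. By \eqref{apart} this forces $n-j>m$.

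Put $\varrho_k=\rho_n(o_k)$. Then $h_{j+k}\le\varrho_k$ for $1\le k\le m$, and $\sum\varrho_k^2\le\lambda^2$. Hence for some $p\in\{1,J,\dots,J^{J-1}\}$,
\begin{equation}\label{window}
\sum_{p<k\le Jp}\varrho_k^2\le\lambda^2/J.
\end{equation}

Condition on the next $p$ steps. We may assume $T>n+p$, and then tameness gives $\sum_{k=1}^ph_{n+k}^2\le\lambda^2$. The difference $(w,b)$ between the coordinates of $x_{n+k}$ and $x_{j+k}$ evolves by $(w,b)\mapsto(w+sb,b)$, with an error of at most $C(h_{n+k}+h_{j+k}+1)$ at step $k$. By the Cauchy--Schwarz inequality its value at $k=p$ satisfies
\[ |b|\le C\lambda p^{1/2},\qquad |w|\le C\lambda p^{1/2+s}. \]

{\em The connecting path.} There are vectors $d_k=(w_k,b_k)$, $p\le k\le Jp$, with $d_p=(w,b)$, $d_{Jp}=0$ and
\begin{equation}\label{control}
|d_{k+1}-(w_k+sb_k,b_k)|\le\frac{C\lambda}{J\sqrt p}.
\end{equation}
For $s=0$ interpolate linearly. For $s=1$ let $w_k$ be the cubic polynomial in $k$ with the values $w,w+b,0,0$ at $p,p+1,Jp,Jp+1$, and put $b_k=w_{k+1}-w_k$. Its second differences are $O(|w|(Jp)^{-2}+|b|(Jp)^{-1})$, which gives \eqref{control}.

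Let $z_k$ be the point whose coordinates are those of $x_{j+k}$ plus $d_k$. Then $z_p=x_{n+p}$, $z_{Jp}=x_{j+Jp}$ and $|z_k-o_k|=O_J(\lambda)$. By \eqref{window} and \eqref{control}, the numbers $e_k=|z_k-Az_{k-1}|+\varrho_k+1$ satisfy
\begin{equation}\label{energy}
\sum_{p<k\le Jp}e_k^2\le C\lambda^2/J+Cm.
\end{equation}

{\em The cost of following it.} Let $Q_k$ be the unit disc about $z_k$. Let $k^*$ be the first $k>p$ for which $Q_k$ meets the closure of one of $B_1,\dots,B_n$. We have $k^*\le Jp$, since $z_{Jp}\in\partial B_{j+Jp}$.

Let $p<k\le k^*$, and suppose that $T>n+k-1$ and $x_{n+k-1}\in Q_{k-1}$. Then $|y_{n+k}-z_k|\le Ce_k$.

If $k<k^*$, the disc $Q_k$ misses $U_n$. By \eqref{apart} it also misses $B_{n+1},\dots,B_{n+k-1}$. With conditional probability at least $\exp(-Ce_k^2)$ the point $y_{n+k}+\xi_{n+k-1}$ lies in $Q_k$, and then $x_{n+k}$ is either this point or a repetition.

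If $k=k^*$, the old disc met by $Q_k$ has its center within $\log N$ of $o_k$, so its radius is at most $\varrho_k$. Its boundary carries an old point of the trajectory, which is thus within $Ce_k$ of $y_{n+k}$. With conditional probability at least $\exp(-Ce_k^2)$ no point of $\Pi_{n+k-1}$ is nearer, and a repetition occurs.

Multiplying these bounds and using \eqref{energy}, we see that $T\le n+m$ with probability at least $e^{-Cm}N^{-C(\kappa+6)/J}$. It is enough to take $J>8C(\kappa+6)/\gamma$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p:trap}]
At a time $n<T$, start a free chain from $x_n$ with the kicks $\xi_n,\xi_{n+1},\dots$. By Lemma~\ref{l:ret} and \eqref{couple}, with conditional probability at least $\ell^{-6}$ the interval $(n,n+3L]$ contains $T$ or a return. By Lemma~\ref{l:capture}, $T\le n+4L$ with conditional probability at least $\ell^{-6}N^{-\gamma/4}$. Iterating, we get $T\le t:=N^{2/3+\gamma}$ outside an event of negligible probability. Applying Lemma~\ref{l:capture} at every $(m+1)$-st return shows in the same way that there are at most $N^{\gamma/2}$ returns.

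Assume these bounds, tameness at all times, and $|\xi_i|\le\log N$ for $i\le t$. Then \eqref{approx} and \eqref{couple} give
\[ u(x_T)-u(x_0)=\sum_{i<T}\nabla u(y_{i+1})\cdot\xi_i+O\big(tN^{-4/5}+N^{\gamma/2}\log N\big). \]
The sum is a stopped martingale with conditionally Gaussian increments of bounded variance. Outside an event of negligible probability its modulus is at most $\ell\sqrt t=o(W)$. Hence $x_T\in S(2W)$, and $T$ must be a repetition. By Lemma~\ref{l:tame}, the excluded events have total probability at most $N^{-\kappa-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\gamma$ and $\kappa$ are arbitrary, constant factors and constant multiples of $\gamma$ do not matter. With overwhelming probability, all round-off errors made in a fixed bounded region of the original plane are at most $\log N$ in the magnified scale.

(b) A fixed irrational $\omega$ satisfies \eqref{nonres} for large $N$. When a trajectory first leaves $\Omega$, it is within $\log N$ of a boundary curve, hence in the strip $S(W)$ of this curve. By Proposition~\ref{p:trap} it stays in $S(2W)$ from then on. In the original scale this strip has width $O(\ep^{2/3-\gamma})$.

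(a) Fix a compact neighborhood of $[r_-,r_+]$ in $(\hat r_-,\hat r_+)$. The radii in it for which $\omega=\Phi(r)$ violates \eqref{nonres} form $O_m(1)$ intervals of length $O(\ep^{2/3-2\gamma})$. Apply Proposition~\ref{p:trap} to each of the $O(N)$ other radii in this neighborhood that belong to $\ep\Z$. Every initial point lies in an invariant annulus of width $O_m(\ep^{2/3-2\gamma})$ bounded by two such circles, and we argue as in (b).

(c) The upper bounds are given by Proposition~\ref{p:trap}. For the lower bounds we couple the trajectory with the free chain. In the lattice model they agree up to the first repetition. In the Poisson model, include among the old discs the empty disc revealed in finding $x_0$. The two processes agree until the closed disc about $y_{n+1}$ of radius $|\xi_n|$ meets an old closed disc. Outside an event of negligible probability, this requires two points of the free chain to be within $4\log N<\ell$ of each other. Lemma~\ref{l:noret} now gives both lower bounds.
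\end{proof}

\section{Discretization of the entire plane}

Here we prove Theorem~\ref{t:plane}. By scaling we take $\ep=1$. Since $X_1$ is locally finite, it is enough to show that all trajectories are bounded.

\begin{proof}[Proof of {\rm(a)}]
We use a Lyapunov function of Lamperti's type \cite{Lam}. Let $f(x)=\log\log\max(|x|,3)$. As $|Fx|=|x|$, Taylor's formula gives for the free chain, without killing,
\[ \E_nf(x_{n+1})-f(x_n)=-\frac{\sigma^2}{2|x_n|^2\log^2|x_n|}+O(|x_n|^{-3}). \]
So $f(x_n)$ is a positive supermartingale while the chain is outside a large disc, and almost surely the chain does not tend to infinity. But a trajectory without repetitions follows the free chain forever and tends to infinity. There are only countably many initial points.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
The functions $r\mapsto\Phi(Rr)$ define twist maps of $\frac12\le r\le3$, with bounds uniform in large $R$. Apply Theorem~\ref{t:main}(a) to them with spacing $1/R$. Except with probability $O(1/R)$, all trajectories starting in $R\le|x|\le2R$ are bounded. By the Borel--Cantelli lemma along $R=2^j$, almost surely every trajectory through a sufficiently distant point is bounded. Hence all trajectories are bounded.
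\end{proof}

\begin{proof}[Proof of {\rm(c)}]
First let $\Phi\equiv\omega$ be irrational. Choose a large $q$ with $\|q\omega\|\le1/q$, and consider the circle of radius $N=q^{3/2}$, so that $L=q$. We check the conclusion of Lemma~\ref{l:ret}.

In the free chain, given $x_i$, the vector $x_{i+q}-x_i$ is Gaussian with covariance $q\sigma^2{\rm Id}$ and with a mean of size $O(N/q)=O(\sqrt q)$. So each of the events $|x_{i+q}-x_i|\le\frac12$, $1\le i\le q$, has probability between $c/q$ and $C/q$. Given the path up to time $i+q$, the event with index $i'>i$ has probability at most $C/(i'-i)$. The number $Z$ of events that occur therefore satisfies $\E Z\ge c$ and $\E Z^2\le C\log q$. Thus $\Pr\{Z>0\}\ge c/\log q$.

Proposition~\ref{p:trap} now applies with $s=0$. As in Theorem~\ref{t:main}(b), all trajectories starting in $|x|\le N$ are bounded with probability tending to one. Let $q\to\infty$.

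Now let $\omega$ be rational with denominator $q$. By the Mecke formula it suffices to follow one trajectory. Reveal it by letting each disc $B_n$ grow continuously until it meets a point of the set. For large $R\in20\Z$, stop when a growing disc first touches the circle $|z|=R$. Let $y$ be its center, $t$ its radius at this moment, and $z^*$ the point of contact. In the unrevealed region the points still form a Poisson process.

Put $z=(1+5/R)z^*$. Consider the union of the annulus with center $y$ and radii $t,t+6$ and of the unit discs about $z,Fz,\dots,F^{q-1}z$. Suppose $t\le2\sqrt{\log R}$. With conditional probability at least $ce^{-C\sqrt{\log R}}$, the unrevealed part of this union contains exactly $q$ points, one within $\frac15$ of each $F^kz$. These points form a cycle. The growing disc stops at one of them or at an old point, so no disc ever reaches the circle of radius $R+20$.

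Almost surely, for all large $R$, there is no empty disc of radius $2\sqrt{\log R}$ in $|z|\le R$. Since $\sum_Re^{-C\sqrt{\log R}}=\infty$, the probability of reaching all these circles is zero.
\end{proof}

\section{Deterministic discretizations}

Finally we show that (I) and (II) need additional hypotheses, and we give a range in which (II) is true for the square lattice.

\begin{theorem}\label{t:det}
\begin{itemize}
\item[\rm(a)] For every twist map there are $r_1<r_2$ inside $(\hat r_-,\hat r_+)$ such that, for all small $\ep$, the discretization on some $\ep$-separated and $\ep$-dense set has a trajectory going from radius $r_1$ to beyond $r_2$.
\item[\rm(b)] For every function $\Phi_0$ and every $R$ there is a $C^\infty$ function $\psi$, vanishing for $r\le R$, such that the discretization on $\Z^2$ of the map \eqref{twist} with $\Phi=\Phi_0+\psi$ has a trajectory with $|x_n|\ge n/4$. Moreover $|\psi^{(k)}(r)|\le C_kr^{-1/2}$ for all $k\ge0$, with absolute constants $C_k$.
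\item[\rm(c)] If $|\Phi(r)|\to\infty$ as $r\to\infty$ and $r|\Phi'(r)|\le\frac15$ for large $r$, all trajectories of the discretization on $\Z^2$ are eventually periodic.
\end{itemize}
\end{theorem}

Taking $\Phi_0(r)=r+\log r$ and a large $R$ in (b) gives $\Phi'(r)>1/r$ everywhere, which contradicts (II).

\begin{proof}
(a) Choose $[r_1,r_2]$ on which $2\Phi$ takes no integer value. Start with $|x_0|=r_1$, obtain $x_{n+1}$ by moving $Fx_n$ radially outward by $\ep/3$, and stop on passing $r_2$. Points whose indices differ by at least three have radii differing by at least $\ep$. Points whose indices differ by one or two have angles differing by a constant. So the $x_n$ are $\ep$-separated. Extend them to a maximal $\ep$-separated set, which is $\ep$-dense. Its nearest point to $Fx_n$ is $x_{n+1}$.

(b) We claim that for every $y$ with $\rho=|y|$ large there is $z\in\Z^2$ with
\[ |z-y|\le C\sqrt\rho,\qquad \rho+\tfrac14\le|z|\le\rho+\tfrac13. \]
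By symmetry assume $0\le y_1\le y_2$. Let $f(t)=\sqrt{(\rho+1/4)^2-t^2}$, and let $t$ run over the first $P=\lceil K\sqrt\rho\rceil$ integers after $y_1$. In this range $|f''|\asymp1/\rho$. Van der Corput's second derivative estimate \cite{KN} gives
\[ \Big|\frac1P\sum_te^{2\pi ihf(t)}\Big|\le C\Big(\sqrt{h/\rho}+\frac1{K\sqrt h}\Big)\qquad(h\ge1). \]
By the Erd\H os--Tur\'an inequality \cite{KN}, the discrepancy of the numbers $f(t)$ modulo one is at most $C(1/H+\sqrt{H/\rho}+1/K)$ for every $H$. For suitable constants $H,K$ and all large $\rho$ this is less than $\frac1{12}$. So some $t$ has $\lceil f(t)\rceil-f(t)\le\frac1{12}$, and $z=(t,\lceil f(t)\rceil)$ proves the claim.

Start from a distant $x_0\in\Z^2$. Given $x_n$, let $y$ be its image under the map defined by $\Phi_0$, and take $x_{n+1}=z$ from the claim. The angle $\psi_n$ from $y$ to $z$ is $O(|x_n|^{-1/2})$. Fix a smooth function $g$ supported in $(-\frac18,\frac18)$ with $g(0)=1$, and put
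\[ \psi(r)=\sum_n\psi_n\,g(r-|x_n|). \]
The terms have disjoint supports, which gives the bounds on the derivatives. The perturbed map sends $x_n$ to a point on the ray through $x_{n+1}$, at distance at most $\frac13$ from it. This point is rounded to $x_{n+1}$.

(c) There are arbitrarily large $R$ with $\Phi(R)\in\Z$. If $\big||x|-R\big|\le\frac38$, then $|Fx-x|\le2\pi\cdot\frac15\cdot\frac38+o(1)<\frac12$. So all lattice points of this annulus are fixed. One step changes the radius by at most $1/\sqrt2<\frac34$, and therefore no trajectory can cross the annulus.
\end{proof}

\end{document}
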